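# The Nonlinear Master Equation for Lattice Vibration: Mode Correlations and Thermal Conductivity with Error Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the Green-Kubo thermal conductivity of the many-phonon master equation without linearizing its drift, truncating its Kramers-Moyal expansion, or factorizing correlation functions. The equation may contain processes of any order up to $p$, at any temperature, and it includes coherences between modes. The result is controlled by one ratio $\delta$: the largest scattering rate shared by two given modes, divided by the slowest relevant kinetic rate. For a crystal with $N$ modes, the numerator is of order $1/N$. We prove that for small $\delta$ the Green-Kubo integral has a plateau lasting $\exp(c_0\delta^{-1/p})$ relaxation times. Its height equals the full Boltzmann conductivity plus the quasi-harmonic coherence term, with relative error $O(\delta)$. We derive the leading correction to the Boltzmann term and show that the order $\delta$ is attained. We also obtain all multiple-mode correlation functions of the phonon numbers, with errors bounded uniformly in time. They differ at order one from those of an Ornstein-Uhlenbeck process, so that approximation is neither needed for the Boltzmann conductivity nor satisfied by a phonon gas.

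## I. Introduction

Most first-principles predictions of lattice thermal conductivity solve the linearized phonon Boltzmann transport equation (BTE) [1,2]. For complex crystals and glasses, the Wigner [3] and quasi-harmonic Green-Kubo [4] theories add a term carried by coherences between modes. All of these theories evolve one-phonon averages. The Green-Kubo (GK) formula instead requires a correlation function of the interacting many-phonon system, integrated over long times. Equating the two requires a closure of the many-phonon dynamics.

Zeng and Dong [5] approached this problem through a master equation for the phonon numbers of all modes. They truncated it to a Fokker-Planck equation (FPE) and solved the Ornstein-Uhlenbeck (OU) case, in which the drift is linear and the diffusion is constant. Identifying the drift matrix with the Boltzmann scattering matrix then makes the GK and BTE conductivities equal. They also derived Gaussian multiple-mode correlations and proposed the OU form as a test of the phonon gas model. However, three-phonon golden-rule rates give a quadratic drift and a state-dependent diffusion. The OU form is therefore an additional assumption, and its error was not estimated.

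Later derivations also use a closure. Fiorentino and Baroni [6] obtained the full BTE from the GK formula by evaluating a Mori-Zwanzig memory matrix to lowest order in the anharmonicity. Green's function treatments use a dressed-bubble approximation [7] or a Kadanoff-Baym ansatz [8]. Many-body Lindblad equations have been reduced to kinetic equations by mean-field factorization [9].

Rigorous results cover other settings. They include harmonic chains with noise, whose second moments obey closed equations [10], and nonlinear waves on bounded intervals of kinetic time [11,12]. Time-uniform estimates are known for Kac's model of a classical gas [13]. Two-sided variational bounds on the conductivity are known for energy-exchange chains [14]. To our knowledge, the closure error in the GK integral has not been bounded for nonlinear phonon scattering.

In this paper we bound that error and compute its leading term. First, we write the master operator exactly in a Fock space of thermal fluctuations. This gives every correlation function of polynomials in the phonon numbers, uniformly in time (Theorem 1).

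Second, we prove that the GK integral has an exponentially long plateau at the kinetic conductivity, coherence term included (Theorem 2). The main step shows that the heat current has exponentially small weight on the slow many-phonon relaxation modes.

Finally, we derive the first correction to the BTE conductivity and show that its order is optimal (Theorem 3). As in Ref. [5], the Markovian master equation is the starting point. We do not derive it from the anharmonic Hamiltonian.

## II. Stochastic Dynamics of Interacting Phonons

### A. Master equation

Consider $N$ modes with frequencies $\omega_\alpha>0$, phonon numbers $n_\alpha=a_\alpha^\dagger a_\alpha$, and energy $E=\sum_\alpha\hbar\omega_\alpha n_\alpha$. In the Gibbs state $\rho\propto e^{-E/k_BT}$, the mean $\bar n_\alpha$ and variance $\Delta_\alpha$ of $n_\alpha$ are given by

$$\theta_\alpha=\frac{\hbar\omega_\alpha}{2k_BT},\qquad \bar n_\alpha=\frac1{e^{2\theta_\alpha}-1},\qquad \Delta_\alpha=\bar n_\alpha(\bar n_\alpha+1)=\frac1{4\sinh^2\theta_\alpha}.\tag{1}$$

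A process $r$ is a set of at most $p$ distinct modes, where $p\ge2$ is fixed. Each mode of $r$ has a sign $s_{r\alpha}$, equal to $+1$ if a phonon is created and $-1$ if one is destroyed. The process occurs at the golden-rule rate

$$w_r\prod_{s_{r\alpha}=-1}n_\alpha\prod_{s_{r\alpha}=+1}(n_\alpha+1).\tag{2}$$

This covers isotope, three-phonon and four-phonon scattering. Processes in which one mode occurs twice are not part of the model.

Write $2g_r$ for the value of Eq. (2) at $n=\bar n$. Each process is listed together with its reverse $r^*$, and we assume detailed balance:

$$g_{r^*}=g_r,\qquad\text{that is,}\qquad w_{r^*}=w_r\exp\Big(2\sum_{\alpha\in r}s_{r\alpha}\theta_\alpha\Big).\tag{3}$$

Energy-conserving golden-rule rates satisfy Eq. (3). Broadened rates are also allowed, provided they are symmetrized to satisfy it.

To include coherences we use the Lindblad equation with one jump operator per process [15]. Let $A_r$ be the product of $a_\alpha^\dagger$ over the created modes and $a_\alpha$ over the destroyed modes. An observable $X$ evolves by

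$$\frac{dX}{dt}=\frac i\hbar[E,X]-\mathcal MX,\qquad \mathcal MX=\frac12\sum_rw_r\left(A_r^\dagger[A_r,X]-[A_r^\dagger,X]A_r\right).\tag{4}$$

On functions of the phonon numbers, this is the jump process of Eq. (2). In the classical limit it becomes the nonlinear FPE of Peierls [1,16].

We use the inner product $\langle X,Y\rangle=\mathrm{tr}(\rho X^\dagger Y)$. The master operator $\mathcal M$ is symmetric and nonnegative on polynomials in $a,a^\dagger$, and we take its Friedrichs extension. If every process conserves energy, this is just the direct sum of the finite matrices that act between energy shells (Appendix A).

### B. Scattering matrix and pair rate

For each subset $S$ of a process $r$, define

$$\chi_{rS}=2\sinh\Big(\sum_{\alpha\in S}s_{r\alpha}\theta_\alpha\Big),\qquad \bar\chi_r=\max_{S\subset r}|\chi_{rS}|.\tag{5}$$

For a single mode, $\chi_{r\alpha}=s_{r\alpha}\Delta_\alpha^{-1/2}$. We set $\chi_{r\alpha}=0$ for $\alpha\notin r$. The symmetric scattering matrix of the linearized BTE and the inverse phonon lifetimes are

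$$\mathcal L_{\alpha\beta}=\sum_rg_r\chi_{r\alpha}\chi_{r\beta},\qquad \nu_\alpha=\mathcal L_{\alpha\alpha}.\tag{6}$$

Our errors are measured by the *pair rate*

$$\mu=\max_{\alpha\ne\beta}\sum_{r\ni\alpha,\beta}g_r\bar\chi_r^2.\tag{7}$$

While $\nu_\alpha$ sums over all processes involving one mode, $\mu$ sums only over those involving two given modes.

To estimate $\mu$, bound $\bar\chi_r$ by the exponential of the larger of $\sum_{s=+1}\theta_\alpha$ and $\sum_{s=-1}\theta_\alpha$. Equation (3) then gives

$$2g_r\bar\chi_r^2\le\max(w_r,w_{r^*})\prod_{\alpha\in r}(\bar n_\alpha+1).$$

In a crystal with broadening $\sigma$, anharmonic rates have the standard size $w_r=O(N^{2-|r|}\sigma^{-1}\prod_{\alpha\in r}\omega_\alpha)$. Momentum conservation leaves $O(N^{|r|-3})$ such processes through a given pair. Isotope scattering adds two processes per pair, with $w_r=O(\omega_\alpha\omega_\beta/N\sigma)$. Since $\omega_\alpha(\bar n_\alpha+1)$ is bounded at fixed $T$, even for acoustic modes, these rates give

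$$\mu=O(1/N\sigma).\tag{8}$$

Below, $C$, $c_0$ and $\delta_0$ are positive constants that depend only on $p$. We also write

$$\epsilon_K=(12^pK^p\mu)^{1/2}.$$

### C. Thermal relaxation: multiple-mode correlations

Let $\varphi_k(n)$ be the orthonormal (Meixner) polynomials of the Bose-Einstein distribution of one mode. They satisfy $\varphi_0=1$ and

$$\frac{n-\bar n}{\sqrt\Delta}\,\varphi_k=(k+1)\varphi_{k+1}+2k\cosh\theta\,\varphi_k+k\varphi_{k-1}.\tag{9}$$

Regard the products $\prod_\alpha\varphi_{k_\alpha}(n_\alpha)$ as boson number states, with lowering operators $d_\alpha\varphi_{k_\alpha}=\sqrt{k_\alpha}\,\varphi_{k_\alpha-1}$. Define

$$\mathcal M_B=\sum_{\alpha\beta}\mathcal L_{\alpha\beta}\,d_\alpha^\dagger d_\beta.\tag{10}$$

Let $x_\alpha=(n_\alpha-\bar n_\alpha)/\sqrt{\Delta_\alpha}$, and let $\mathbf c(t)$ be the matrix of exact two-mode correlations $\langle x_\alpha,e^{-t\mathcal M}x_\beta\rangle$.

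**Theorem 1.** *Let $\gamma_+$ be the smallest positive eigenvalue of $\mathcal L$, and let $t_*=\min(t,1/\gamma_+)$. For every $t\ge0$ and every polynomial $F$ of degree at most $K$ in the phonon numbers,*

$$\|e^{-t\mathcal M}F-e^{-t\mathcal M_B}F\|\le2\,\epsilon_{K+p}\sqrt{t_*}\,\|F\|.\tag{11}$$

*In addition, in operator norm,*

$$\|\mathbf c(t)-e^{-t\mathcal L}\|\le\epsilon_p^2\,t_*.\tag{12}$$

The proof is in Appendix B. Equation (12) shows that the two-mode formula of Ref. [5] holds without the OU assumption, up to an error $O(\mu t_*)$.

The higher correlations are different. Put $U=e^{-t\mathcal L}$. As for any free bosons, the matrix element of $e^{-t\mathcal M_B}$ between states $\{k_\alpha\}$ and $\{l_\beta\}$ vanishes unless their total degrees agree. In that case it equals

$$\mathrm{per}\,U[k,l]\Big/\Big(\prod_\alpha k_\alpha!\,l_\alpha!\Big)^{1/2},$$

where the permanent is taken with row $\alpha$ repeated $k_\alpha$ times and column $\beta$ repeated $l_\beta$ times.

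For example, Eq. (9) gives $x^2=1+2\cosh\theta\,\varphi_1+2\varphi_2$. Within the error of Eq. (11),

$$\begin{aligned}\langle x_\alpha^2(0)\,x_\beta(t)\rangle&\simeq2\cosh\theta_\alpha\,U_{\alpha\beta},\\ \langle x_\alpha^2(0)\,x_\beta^2(t)\rangle&\simeq1+4\cosh\theta_\alpha\cosh\theta_\beta\,U_{\alpha\beta}+4U_{\alpha\beta}^2.\end{aligned}\tag{13}$$

The OU values are $0$ and $1+2U_{\alpha\beta}^2$. For $\alpha=\beta$, the discrepancy persists as $N\to\infty$ at every temperature. Non-Gaussian statistics of a single mode's intensity are familiar in wave turbulence [12,17]. Theorem 1 gives the joint equilibrium dynamics of all modes in the quantum case, for all times.

## III. Lattice Thermal Conductivity

### A. Green-Kubo theory

We take one Cartesian component of the phonon-conserving harmonic heat current [18],

$$J=\sum_{\alpha\beta}J_{\alpha\beta}\,a_\alpha^\dagger a_\beta,\qquad J_{\beta\alpha}=J_{\alpha\beta}^*.\tag{14}$$

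Its diagonal part is the Peierls current, with $J_{\alpha\alpha}=\hbar\omega_\alpha v_\alpha$.

We assume time-reversal symmetry. That is, an involution $\alpha\to\bar\alpha$ preserves the frequencies and the rates and reverses the sign of $J_{\alpha\alpha}$. The vector $j_\alpha=J_{\alpha\alpha}\sqrt{\Delta_\alpha}$ is then *odd*, meaning $j_{\bar\alpha}=-j_\alpha$. In a crystal the involution reverses the wave vector. For the real modes of a glass it is the identity, and $j=0$.

With the Kubo product $(X;Y)=\int_0^1\mathrm{tr}(\rho^{1-s}X^\dagger\rho^sY)\,ds$ and the volume $\Omega$, define

$$\kappa(t)=\frac1{k_BT^2\Omega}\,\mathrm{Re}\int_0^t(J;J(s))\,ds,\qquad I_0=\frac{(J;J)}{k_BT^2\Omega}.\tag{15}$$

Equation (4) commutes with a phase rotation of each mode separately, so different coherences do not mix. Let $\xi_{\alpha\beta}$ be $a_\alpha^\dagger a_\beta$ normalized to unit length, and let $\omega_{\alpha\beta}=\omega_\alpha-\omega_\beta$. Then

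$$(J;J(t))=j\cdot\mathbf c(t)j+\sum_{\alpha\ne\beta}|J_{\alpha\beta}|^2\Delta_{\alpha\beta}\,e^{i\omega_{\alpha\beta}t}\langle\xi_{\alpha\beta},e^{-t\mathcal M}\xi_{\alpha\beta}\rangle.\tag{16}$$

Here $\Delta_{\alpha\beta}=(a_\alpha^\dagger a_\beta;a_\alpha^\dagger a_\beta)=k_BT(\bar n_\beta-\bar n_\alpha)/\hbar\omega_{\alpha\beta}$, which equals $\Delta_\alpha$ when the frequencies coincide.

Kinetic theory replaces $\mathbf c(t)$ by $e^{-t\mathcal L}$. It also replaces the last factor in Eq. (16) by $e^{-\Gamma_{\alpha\beta}t}$, where $\Gamma_{\alpha\beta}=(\nu_\alpha+\nu_\beta)/2$. Call the resulting integral $\kappa_{\rm kin}(t)$. Its long-time limit is the sum of

$$\kappa_P=\frac{j\cdot\mathcal L^{-1}j}{k_BT^2\Omega},\qquad \kappa_C=\frac1{k_BT^2\Omega}\sum_{\alpha\ne\beta}|J_{\alpha\beta}|^2\Delta_{\alpha\beta}\frac{\Gamma_{\alpha\beta}}{\Gamma_{\alpha\beta}^2+\omega_{\alpha\beta}^2},\tag{17}$$

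with $\mathcal L$ inverted on odd vectors. These are the full BTE conductivity and the coherence term, in the form given in Refs. [4,6].

### B. Kinetic limit and its leading correction

Let $\lambda$ be the smallest number among the rates $\nu_\alpha$ and the eigenvalues of $\mathcal L$ on odd vectors. The energy mode is even and does not enter. For $\lambda>0$, define

$$\delta=\mu/\lambda.\tag{18}$$

**Theorem 2.** *(a) For every $t\ge0$, with no condition on $\lambda$,*

$$|\kappa(t)-\kappa_{\rm kin}(t)|\le CI_0\,\mu t^2.\tag{19}$$

*(b) If $\delta\le\delta_0$, there are time-independent numbers $\kappa_P^*$ and $\kappa_C^*$ such that, for every $t\ge0$,*

$$|\kappa(t)-\kappa_P^*-\kappa_C^*|\le I_0\left[\frac{12}\lambda e^{-\lambda t/12}+Ct\,e^{-c_0\delta^{-1/p}}\right],\tag{20}$$

*and*

$$|\kappa_P^*-\kappa_P|\le C\delta\,\kappa_P,\qquad |\kappa_C^*-\kappa_C|\le C\delta\,\kappa_C.\tag{21}$$

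Part (a) settles the usual order of limits. If $\mu\to0$ and $I_0$ stays bounded as $N\to\infty$, the GK and kinetic integrals agree in that limit at every $t$.

Part (b) concerns a finite lattice, and it allows $\lambda$ to decrease with $N$. Suppose that acoustic modes in three dimensions give $\lambda\gtrsim N^{-a/3}$, as expected for rates $\nu\sim\omega^a$. By Eq. (8), $\delta\to0$ at fixed $\sigma$ whenever $a<3$. This is the same range in which the relaxation-time conductivity is finite.

To state the correction, let $f=\mathcal L^{-1}j$ be the BTE solution, and define

$$R=\sum_rg_r\Big(\sum_\alpha\chi_{r\alpha}f_\alpha\Big)\sum_{S\subset r,\ |S|\ge2}\chi_{rS}\prod_{\beta\in S}x_\beta,\qquad \kappa_2=\frac{\langle R,\mathcal M_B^{-1}R\rangle}{k_BT^2\Omega}.\tag{22}$$

The polynomial $R$ comes from the nonlinear part of the drift of $\sum_\alpha f_\alpha x_\alpha$. It is odd, and $\mathcal M_B\ge\lambda$ on odd polynomials, so $\kappa_2$ is well defined.

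**Theorem 3.** *If $\delta\le\delta_0$, then $0\le\kappa_2\le C\delta\,\kappa_P$ and*

$$|\kappa_P^*-\kappa_P-\kappa_2|\le C\sqrt\delta\,\kappa_2+Ce^{-c_0\delta^{-1/p}}\kappa_P.\tag{23}$$

Theorems 2 and 3 are proved in Appendices C and D. Including $\kappa_2$ reduces the relative error of the Boltzmann term to $O(\delta^{3/2})$.

For energy-conserving three-phonon scattering, $R=\frac12\sum_{\alpha\ne\beta}R_{\alpha\beta}x_\alpha x_\beta$ with a symmetric matrix $\mathbf R$. In terms of the eigenvalues $\gamma_i$ and eigenvectors $u_i$ of $\mathcal L$,

$$\kappa_2=\frac1{k_BT^2\Omega}\sum_{i\ \rm odd}\ \sum_{l\ \rm even}\frac{(u_i\cdot\mathbf Ru_l)^2}{\gamma_i+\gamma_l}.\tag{24}$$

This needs no input beyond that of a BTE calculation.

**The order $\delta$ is attained.** Take three flat bands with $\omega_3=\omega_1+\omega_2$ and wave numbers $q\in\mathbb Z_{N_c}$. Allow all processes $(q,1)+(q',2)\leftrightarrow(q+q',3)$, with $2g_r=W/N_c$. Let $j$ be any nonzero odd vector.

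In band $i$ the rate is $\nu_i=W/\Delta_i$. The interband blocks of $\mathcal L$ are constant and annihilate odd vectors, so $\lambda=\min_i\nu_i$. Two modes in different bands share exactly one pair $r,r^*$, and two modes in the same band share none. Hence $\mu=\nu_3/N_c$, and $\delta$ is a constant times $1/N_c$.

Keeping only the terms of $R$ with one mode in band 1 and one in band 2 gives $\|R\|^2\ge\mu\,f\cdot\mathcal Lf$. The Cauchy-Schwarz inequality in Eq. (6) gives $\|\mathcal L\|\le3\nu_3$, so $\mathcal M_B\le6\nu_3$ in degree two. Therefore

$$\kappa_2\ge\kappa_P/6N_c.$$

**A term linear in $t$ is necessary.** In the same example, consider the state with a single phonon, placed in a band-1 mode with $j_\alpha\ne0$. No process enters or leaves this state. Its projector is conserved and overlaps with $J$, so $\kappa(t)\to\infty$ linearly at fixed $N$. The finite-$N$ identity between the GK and BTE conductivities of the OU theory is thus false for the master equation. It is replaced by the plateau in Eq. (20).

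### C. Discussions

Table I compares the present result with the two closest derivations.

**Table I.** Three routes from the GK formula to the kinetic conductivity.

| | OU-type FPE [5] | Mori-Zwanzig [6] | This work |
|---|---|---|---|
| Starting point | Master equation | Hamiltonian | Master equation |
| Closure | Linear drift, constant diffusion | Lowest-order memory matrix | None |
| Coherences | No | Yes | Yes |
| Error bound | None | None | $O(\delta)$, attained |
| Long-time control | Follows from the OU assumption | Not estimated | Up to $\lambda t\sim e^{c_0\delta^{-1/p}}$ |
| Multiple-mode correlations | Gaussian | Not treated | Permanents, Eq. (11) |

The OU form cannot serve as a test of the phonon gas model. By Eq. (13), it fails in the very limit in which the BTE becomes exact. Small $\delta$ is a sufficient condition instead. It expresses that each mode scatters through many different partners, and it can fail for localized modes that have few partners.

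Multiplying all rates by a common factor leaves $\delta$ unchanged. For rates of the form (2) with $\delta$ small, stronger scattering therefore cannot move the phonon-number contribution away from its Boltzmann value. A minimum conductivity has to come from $\kappa_C$, from an anharmonic current, or from dynamics outside Eq. (4).

The theorems have two limitations. Equation (4) omits memory effects, line shifts and interference between distinct processes, so it does not describe overdamped modes. Also, we have not optimized the constants. The value of $\delta_0$ given by the proof is too small to certify the meshes used in current first-principles work, although $\kappa_2$ can be evaluated on them.

## IV. Conclusions

We have shown that the nonlinear many-phonon master equation yields the full Boltzmann conductivity and the coherence term without any closure assumption. The relative error is $O(\delta)$, this order is optimal, and the agreement lasts for a time exponential in $\delta^{-1/p}$. The first correction to the Boltzmann term is nonnegative and is given by Eq. (22). The same analysis determines the multiple-mode correlation functions, which remain non-Gaussian in the thermodynamic limit. Deriving the master equation from Hamiltonian dynamics with comparable control remains open.

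## Appendix A: Exact representation of the master operator

We combine the commutator form of a generator with detailed balance [19] and the Araki-Woods, or thermofield, representation [20].

Since $\rho A_r^\dagger=e^{2\sum_\alpha s_{r\alpha}\theta_\alpha}A_r^\dagger\rho$, Eq. (3) and cyclicity of the trace give

$$w_r\langle[A_r,X],[A_r,Y]\rangle=w_r\langle X,A_r^\dagger[A_r,Y]\rangle-w_{r^*}\langle X,[A_r,Y]A_r^\dagger\rangle.$$

Sum over $r$, and replace $r$ by $r^*$ in the last term. The result is

$$\mathcal M=G^\dagger G,\qquad GX=(G_rX)_r,\qquad G_rX=\sqrt{w_r/2}\,[X,A_r].\tag{A1}$$

The target space of $G$ consists of one copy of the space of observables for each process.

For one mode, define $bX=\sqrt{\bar n+1}\,[a,X]$ and $\tilde bX=\sqrt{\bar n}\,[X,a^\dagger]$. Their adjoints are

$$b^\dagger X=\sqrt{\bar n+1}\,(a^\dagger X-e^{-2\theta}Xa^\dagger),\qquad \tilde b^\dagger X=\sqrt{\bar n}\,(e^{2\theta}Xa-aX).$$

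These are two independent bosons whose vacuum is the observable $1$. Solving for left and right multiplication gives

$$\begin{aligned}aX&=\sqrt{\bar n}\,(\tilde b^\dagger+e^{\theta}b)X,& Xa&=\sqrt{\bar n}\,(\tilde b^\dagger+e^{-\theta}b)X,\\ a^\dagger X&=\sqrt{\bar n+1}\,(b^\dagger+e^{-\theta}\tilde b)X,& Xa^\dagger&=\sqrt{\bar n+1}\,(b^\dagger+e^{\theta}\tilde b)X.\end{aligned}\tag{A2}$$

Thus the orthonormal number states $|k,\tilde k\rangle$ span the polynomials in $a,a^\dagger$.

Within a process $r$, set $(y_\alpha,z_\alpha)=(b_\alpha^\dagger,\tilde b_\alpha)$ if $s_{r\alpha}=+1$, and $(\tilde b_\alpha^\dagger,b_\alpha)$ otherwise. Each factor of $A_r$ acts from the right as $y+e^{s\theta}z$ and from the left as $y+e^{-s\theta}z$, with a common prefactor. Expanding both products gives

$$G_r=\sqrt{g_r}\sum_{\emptyset\ne S\subset r}\chi_{rS}\,z_S\,y_{r\setminus S},\tag{A3}$$

where a set in a subscript denotes the product over that set.

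**Degree.** Put $\ell_\alpha=k_\alpha+\tilde k_\alpha$. The degree of a basis state is $D=\frac12\sum_\alpha\ell_\alpha$. In the $r$-th copy of the target space we add $1-|r|/2$ to it. The term $S$ of Eq. (A3) then lowers the degree by $|S|-1$. Write $G=\sum_{i=0}^{p-1}G^{(i)}$, where $G^{(i)}$ lowers it by $i$. Let $P_K$ be the projector onto degree at most $K$.

**Sectors.** Equation (A2) gives $[n_\alpha,X]=(k_\alpha-\tilde k_\alpha)X$ on basis states, and $\mathcal M$ conserves each of these differences. The vector $\xi_{\alpha\beta}=b_\alpha^\dagger\tilde b_\beta^\dagger1$ is the only basis state of degree at most one in its sector. We call that sector a *coherence sector*.

The *diagonal sector* has $k=\tilde k$. Applying Eq. (A2) to multiplication by $a^\dagger a$ gives the recursion (9), so $|k,k\rangle=\varphi_k(n)$. In this sector $D$ is the ordinary polynomial degree in the phonon numbers.

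The operator $G_r$ maps the diagonal sector to the sector $k-\tilde k=s_r$, whose states we label by $\min(k_\alpha,\tilde k_\alpha)$. With this labeling, $z_\alpha$ acts as $d_\alpha$ and $y_\alpha$ acts as $m_\alpha=(d_\alpha^\dagger d_\alpha+1)^{1/2}$. We compare $G$ with a linear operator $G_B$:

$$G_r=\sqrt{g_r}\sum_S\chi_{rS}\,d_S\,m_{r\setminus S},\qquad G_{B,r}=\sqrt{g_r}\sum_\alpha\chi_{r\alpha}d_\alpha.\tag{A4}$$

Then $G_B^\dagger G_B=\mathcal M_B$. The difference $V=G-G_B$ vanishes in degree at most one, and

$$\mathcal M-\mathcal M_B=G^\dagger V+V^\dagger G_B.\tag{A5}$$

**Domain.** For the Friedrichs extension, $\|\mathcal M^{1/2}\psi\|=\|G\psi\|$ with $G$ closed. The operators $|n\rangle\langle n'|$ have exponentially decaying coefficients in the basis $|k,\tilde k\rangle$, so they lie in the domain of $\mathcal M$. In the energy-conserving case, $\mathcal M$ is therefore the direct sum described in Sec. II A.

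**Classical limit.** With $\bar n_\alpha=1/2\theta_\alpha$, the Peierls FPE has the quadratic form

$$\sum_rg_r\Big\langle\prod_{\alpha\in r}\frac{n_\alpha}{\bar n_\alpha}\Big(\sum_{\alpha\in r} s_{r\alpha}\frac{\partial F}{\partial n_\alpha}\Big)^2\Big\rangle.$$

Take the Laguerre polynomials $\varphi_k=(-1)^kL_k$ and $\psi_k=(-1)^kL_k^{(1)}/\sqrt{k+1}$ in the variable $n/\bar n$. They satisfy $\varphi_k=\sqrt{k+1}\,\psi_k+\sqrt k\,\psi_{k-1}$ and $\varphi_k'=\sqrt k\,\psi_{k-1}$. Expanding the modes of $r$ in the $\psi_k$ gives Eq. (A4), with $\sinh$ replaced by its argument in Eq. (5). The proofs below therefore apply to the phonon numbers of this FPE as well.

## Appendix B: Estimates for the correlation functions

**Lemma 1.** *Let $F$ have degree at most $K$, where $K\ge1$.*

*(i) If $|t_i|\le1$ for all $i$, then $\|\sum_{i\ge1}t_iG^{(i)}F\|\le\epsilon_K\|F\|$.*

*(ii) In the diagonal sector, $\|VF\|\le\epsilon_K\|F\|$.*

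*(iii) In a sector with $k_\alpha\ne\tilde k_\alpha$, $\|GF\|\ge(\sqrt{\nu_\alpha/2}-\epsilon_K)\|F\|$.*

*Proof.* In degree at most $K$ we have $\sum_\alpha\ell_\alpha\le2K$, $z_\alpha^\dagger z_\alpha\le\ell_\alpha$, and $1\le y_\alpha^\dagger y_\alpha\le3K$. All these operators are diagonal in the number basis. For $|S|\ge2$ it follows that

$$\|z_Sy_{r\setminus S}F\|^2\le(3K)^{p-2}\sum_{\alpha\ne\beta\in r}\langle F,\ell_\alpha\ell_\beta F\rangle.\tag{B1}$$

There are at most $2^p$ subsets $S$. Summing over $r$ with Eq. (7) bounds the squared norm in (i) by $4^p(3K)^{p-2}\mu(2K)^2\|F\|^2\le\epsilon_K^2\|F\|^2$.

In (ii), the additional terms are $d_\alpha(m_{r\setminus\alpha}-1)$. They also satisfy the bound (B1), because

$$(m_{r\setminus\alpha}-1)^2\le\prod_{\beta\in r\setminus\alpha}(1+k_\beta)-1\le(K+1)^{p-2}\sum_{\beta\in r\setminus\alpha}k_\beta.$$

For (iii), keep only the components of $GF$ with $r\ni\alpha$. One of $r,r^*$ has $z_\alpha=b_\alpha$, and the other has $z_\alpha=\tilde b_\alpha$. The terms $S=\{\alpha\}$ therefore have squared norm at least $\frac12\nu_\alpha\langle F,\ell_\alpha F\rangle\ge\frac12\nu_\alpha\|F\|^2$.

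Every other $S$ contains some $\beta\ne\alpha$. Those terms together have squared norm at most

$$4^p(3K)^{p-1}\mu\sum_\beta\langle F,\ell_\beta F\rangle\le\epsilon_K^2\|F\|^2.$$

The triangle inequality completes the proof. ∎

The adjoints of the operators in (i) and (ii) raise the degree by at most $p-1$. On target vectors of degree at most $K$, their norms are therefore at most $\epsilon_{K+p-1}$.

**Proof of Eq. (11).** Write $\epsilon=\epsilon_{K+p}$ and $u(s)=e^{-s\mathcal M_B}F$. The degree of $u(s)$ is at most $K$. Duhamel's formula and Eq. (A5) give

$$u(t)-e^{-t\mathcal M}F=\int_0^te^{-(t-s)\mathcal M}(G^\dagger V+V^\dagger G_B)u(s)\,ds.$$

For any unit vector $\psi$, the spectral theorem gives $\int_0^\infty\|Ge^{-s\mathcal M}\psi\|^2ds\le\frac12$. Pairing the first term with $\psi$ and using the Cauchy-Schwarz inequality, we obtain

$$\|u(t)-e^{-t\mathcal M}F\|\le\epsilon\Big(\frac12\int_0^t\|u\|^2ds\Big)^{1/2}+\epsilon\int_0^t\|G_Bu\|\,ds.\tag{B2}$$

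The nonzero spectrum of $\mathcal M_B$ is at least $\gamma_+$. Hence

$$\int_0^\infty\|G_Bu\|^2ds\le\tfrac12\|F\|^2,\qquad \int_0^\infty e^{\gamma_+s}\|G_Bu\|^2ds\le\|F\|^2,$$

and therefore

$$\int_0^t\|G_Bu\|\,ds\le\min\big(\sqrt{t/2},\ \gamma_+^{-1/2}\big)\|F\|.\tag{B3}$$

So Eq. (B2) is at most $\epsilon\sqrt{2t}\,\|F\|$, which proves Eq. (11) for $t\le1/\gamma_+$.

For larger $t$, split $F=F_0+F_\perp$, where $F_0$ is the projection onto $\ker\mathcal M_B$. For $F_\perp$, Eq. (B2) is at most $\frac32\epsilon\gamma_+^{-1/2}\|F_\perp\|$.

For $F_0$, note that each null vector $v$ of $\mathcal L$ gives a quantity $\sum_\alpha v_\alpha x_\alpha$ conserved by every process. Let $\mathcal N$ be the space of polynomials of degree at most $K$ in these quantities. It has the same dimension as $\mathcal N_B=P_K\ker\mathcal M_B$.

For $F'\in\mathcal N$ we have $GF'=0$, so $\|G_BF'\|\le\epsilon\|F'\|$. Thus $\mathrm{dist}(F',\mathcal N_B)\le\epsilon\gamma_+^{-1/2}\|F'\|$. The two spaces have equal finite dimension, so the same bound holds with their roles exchanged. Consequently,

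$$\|(e^{-t\mathcal M}-1)F_0\|\le\mathrm{dist}(F_0,\mathcal N)\le\epsilon\gamma_+^{-1/2}\|F_0\|.$$

Equation (11) follows from $\frac32\|F_\perp\|+\|F_0\|\le2\|F\|$. ∎

**Proof of Eq. (12).** On vectors $F$ of degree one, define $\mathcal M_1F=P_1\mathcal MF$ and $\mathcal RF=(1-P_1)\mathcal MF$. Since $G^{(0)}$ preserves the degree, $\mathcal RF=(1-P_1)(G-G^{(0)})^\dagger GF$. Hence

$$\|\mathcal RF\|\le\epsilon_p\|GF\|.\tag{B4}$$

With $F(s)=e^{-s\mathcal M_1}F$, Duhamel's formula reads

$$F(t)-e^{-t\mathcal M}F=\int_0^te^{-(t-s)\mathcal M}\mathcal RF(s)\,ds.$$

Pair this with another degree-one vector $F'$, and apply the same formula to $e^{-(t-s)\mathcal M}F'$. The term $F'(t-s)$ drops out because it is orthogonal to $\mathcal RF(s)$. This leaves

$$|\langle F',(e^{-t\mathcal M}-e^{-t\mathcal M_1})F\rangle|\le\epsilon_p^2\int_0^t\|GF'(s)\|\,ds\int_0^t\|GF(s)\|\,ds.\tag{B5}$$

In the diagonal sector, $G=G_B$ in degree one, so $\mathcal M_1=\mathcal L$. Equation (B3) now gives Eq. (12). ∎

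## Appendix C: Spectral weight of slow relaxation modes

The operator $\mathcal M$ can have odd zero modes, as the example in Sec. III B shows. We prove that its slow modes are almost orthogonal to all low-degree observables in the sectors that carry the current. We use the exponential weights of Combes and Thomas [21], with the degree in place of a spatial distance. Decomposition by degree is a standard tool for Markov generators [22].

Let $\Pi$ be the spectral projector of $\mathcal M$ onto $[0,\lambda/12]$. Let $K$ be the largest integer with

$$2^p\epsilon_{K+p}\le\sqrt\lambda/20.\tag{C1}$$

Then $(K+p+1)^p>1/(400\cdot48^p\,\delta)$, and so

$$\tau:=4^{p-K}\le Ce^{-c_0\delta^{-1/p}}.$$

Choose $\delta_0$ small enough that $K\ge p$ and $\tau\le\delta$ whenever $\delta\le\delta_0$.

**Lemma 2.** *Let $\mathcal V$ be the odd part of the diagonal sector, or a coherence sector. Every $\psi\in\mathcal V$ of degree at most $p$ satisfies $\|\Pi\psi\|^2\le\tau\|\psi\|^2$.*

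*Proof.* Diagonalize $\mathcal L$ with eigenvectors of definite parity. An odd state has at least one quantum in an odd eigenvector, so $\mathcal M_B\ge\lambda$ on odd polynomials. Lemma 1(ii) or (iii), together with Eq. (C1), therefore gives

$$\|Gh\|\ge\tfrac12\sqrt\lambda\,\|h\|\qquad\text{for all }h\in P_K\mathcal V.\tag{C2}$$

Given $\psi\in P_K\mathcal V$, there is thus a unique $F\in P_K\mathcal V$ with $P_K\mathcal MF=\psi$.

*Weighted bound on $F$.* Let $\Lambda=2^D$ and $h=\Lambda F$. We have

$$\Lambda^{\pm1}G\Lambda^{\mp1}=G+V_\pm,\qquad V_\pm=\sum_{i\ge1}(2^{\mp i}-1)G^{(i)}.$$

Lemma 1(i) and Eqs. (C1) and (C2) give $\|V_\pm h\|\le\|Gh\|/10$. Therefore

$$\mathrm{Re}\langle h,\Lambda\psi\rangle=\mathrm{Re}\langle G\Lambda^2F,GF\rangle=\mathrm{Re}\langle(G+V_-)h,(G+V_+)h\rangle\ge\tfrac34\|Gh\|^2.$$

With Eq. (C2), this yields $\|Gh\|\le\frac83\lambda^{-1/2}\|\Lambda\psi\|$. Hence

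$$\|\Lambda F\|\le6\lambda^{-1}\|\Lambda\psi\|,\qquad \|\Lambda GF\|=\|(G+V_+)h\|\le3\lambda^{-1/2}\|\Lambda\psi\|.\tag{C3}$$

*The residual.* We have $\mathcal MF-\psi=(1-P_K)(G-G^{(0)})^\dagger GF$. Only the part of $GF$ with degree above $K-p$ contributes, so

$$\|\mathcal MF-\psi\|\le\epsilon_{K+p}\,2^{p-K}\|\Lambda GF\|\le\tfrac3{20}\,2^{-K}\|\Lambda\psi\|.\tag{C4}$$

*Conclusion.* Let $\Theta$ be the maximum of $\|\Pi\psi\|/\|\Lambda\psi\|$ over the finite-dimensional space $P_K\mathcal V$. Write $\Pi\psi=\mathcal M\Pi F-\Pi(\mathcal MF-\psi)$. Equations (C3) and (C4) give

$$\Theta\le\frac\lambda{12}\cdot\frac6\lambda\,\Theta+\frac3{20}\,2^{-K},$$

so $\Theta\le2^{-K}$. Finally, $\|\Lambda\psi\|\le2^p\|\psi\|$ when $\psi$ has degree at most $p$. ∎

## Appendix D: Evaluation of the Green-Kubo integral

We omit the common factor $1/k_BT^2\Omega$, and we identify a vector $v$ with the polynomial $\sum_\alpha v_\alpha x_\alpha$.

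**Moments of a coherence.** Fix $\xi=\xi_{\alpha\beta}$, with $\Gamma=\Gamma_{\alpha\beta}$ and $\omega=\omega_{\alpha\beta}$. Let $\zeta$ be the spectral measure of $\mathcal M$ in the vector $\xi$. Its mean is $\Gamma'=\|G\xi\|^2$.

By Eq. (A3), a pair $r,r^*$ containing $\alpha$ but not $\beta$ contributes $g_r/\Delta_\alpha$ to $\Gamma'$. This is exactly its contribution to $\Gamma$. The same holds with $\alpha$ and $\beta$ exchanged. Processes containing neither mode contribute nothing, and those containing both contribute at most $C\mu$ to either quantity. Since $\mathcal M_1\xi=\Gamma'\xi$, Eq. (B4) also bounds the variance. Thus

$$|\Gamma'-\Gamma|\le C\mu,\qquad \int(\gamma-\Gamma')^2\,d\zeta(\gamma)=\|\mathcal R\xi\|^2\le\epsilon_p^2\,\Gamma'.\tag{D1}$$

**Proof of Eq. (19).** Equations (B5) and (D1) give $|\langle\xi,e^{-t\mathcal M}\xi\rangle-e^{-\Gamma t}|\le C\mu t$. Insert this and Eq. (12) into Eq. (16), and integrate. ∎

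**Proof of Eq. (20).** Let $Q=1-\Pi$. Define

$$\kappa_P^*=\langle j,Q\mathcal M^{-1}j\rangle,\qquad \kappa_C^*=\sum_{\alpha\ne\beta}|J_{\alpha\beta}|^2\Delta_{\alpha\beta}\int_{\gamma>\lambda/12}\frac{\gamma\,d\zeta_{\alpha\beta}(\gamma)}{\gamma^2+\omega_{\alpha\beta}^2}.$$

Each term of Eq. (16) is a positive superposition of functions $e^{(i\omega-\gamma)s}$, and the total weight is $I_0$. For $\gamma>\lambda/12$, extending the time integral to infinity changes it by at most $(12/\lambda)e^{-\lambda t/12}$. By Lemma 2, the remaining $\gamma$ have relative weight at most $\tau$, and each contributes at most $t$. ∎

**Proof of Eq. (21) for $\kappa_C^*$.** Use the identity

$$\frac1{\gamma-i\omega}=\frac1{\Gamma'-i\omega}-\frac{\gamma-\Gamma'}{(\Gamma'-i\omega)^2}+\frac{(\gamma-\Gamma')^2}{(\Gamma'-i\omega)^2(\gamma-i\omega)}.$$

Take real parts and integrate over $\gamma>\lambda/12$. Put $\Phi=\Gamma'/(\Gamma'^2+\omega^2)$. Since $\Gamma\ge\lambda$, we have $\Gamma'\ge\lambda/2$ for small $\delta_0$.

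The first term gives $\Phi$ with an error of at most $\tau\Phi$. The second integrates to zero over the whole spectrum, so its restricted integral is at most $\tau\Phi$ in absolute value. The real part of the third is bounded by

$$(\gamma-\Gamma')^2\,\frac{|\gamma(\Gamma'^2-\omega^2)-2\Gamma'\omega^2|}{(\Gamma'^2+\omega^2)^2(\gamma^2+\omega^2)}\le\frac{3(\gamma-\Gamma')^2}{2\gamma(\Gamma'^2+\omega^2)}.$$

Here we used $(\Gamma'^2+\omega^2)(\gamma^2+\omega^2)\ge4\gamma\Gamma'\omega^2$. By Eq. (D1), its integral is at most $18\epsilon_p^2\Phi/\lambda\le C\delta\Phi$.

Finally, $\Gamma'/\Gamma=1+O(\delta)$, so $\Phi=(1+O(\delta))\,\Gamma/(\Gamma^2+\omega^2)$ uniformly in $\omega$. Summing with the nonnegative weights $|J_{\alpha\beta}|^2\Delta_{\alpha\beta}$ proves the claim. ∎

**Proof of Theorem 3 and of Eq. (21) for $\kappa_P^*$.** By Eq. (A4), $G_rf$ is the constant $\sqrt{g_r}\sum_\alpha\chi_{r\alpha}f_\alpha$. Applying $G^\dagger$ gives $\mathcal Mf=j+R$, with $R=\mathcal Rf$ as in Eq. (22). We have

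$$\|Gf\|^2=\kappa_P,\qquad \|f\|^2\le\kappa_P/\lambda,\qquad \|R\|^2\le\epsilon_p^2\kappa_P,\qquad \langle f,R\rangle=0.$$

In particular, $0\le\kappa_2\le\|R\|^2/\lambda\le C\delta\kappa_P$.

Let $B=Q\mathcal M^{-1/2}$. Substituting $j=\mathcal Mf-R$ into the definition of $\kappa_P^*$ gives

$$\kappa_P^*=\kappa_P+\|BR\|^2-\langle f,\Pi\mathcal Mf\rangle+2\,\mathrm{Re}\langle\Pi f,R\rangle.\tag{D2}$$

By Lemma 2, the last two terms are at most $C\sqrt\tau\,\kappa_P$ in absolute value.

It remains to compare $\|BR\|^2$ with $\kappa_2$. Let $h=\mathcal M_B^{-1}R$, which is odd and has degree at most $p$. Then $\|G_Bh\|^2=\kappa_2$ and $\|h\|^2\le\kappa_2/\lambda$. We also have $\|BG^\dagger\|\le1$ and $\|B\|\le\sqrt{12/\lambda}$. Equation (A5) therefore gives

$$\|B(R-\mathcal Mh)\|\le\epsilon_p\|h\|+\sqrt{12/\lambda}\;\epsilon_{2p}\|G_Bh\|\le C\sqrt{\delta\kappa_2}.$$

Next, $\|B\mathcal Mh\|=\|Q\mathcal M^{1/2}h\|$. By Lemma 2, this differs from $\|Gh\|$ by at most $\sqrt{\tau\lambda/12}\,\|h\|$. By Lemma 1(ii), $\|Gh\|$ differs from $\sqrt{\kappa_2}$ by at most $\epsilon_p\|h\|$.

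Since $\tau\le\delta$, these three bounds give $\|BR\|^2=(1+O(\sqrt\delta))\,\kappa_2$. Inserting this into Eq. (D2), and halving $c_0$, proves Eq. (23). The first inequality of Eq. (21) follows. ∎
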